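\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\title{Linear Hashing Is Poisson, Up to a Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random $\F_2$-linear map balances $m$ balls among $n$ bins as well as a fully random map does in expectation, but it does not obey the Poisson tail bounds. We prove the Poisson approximation theorem that does hold. If a load of $t$ would become typical only with $K$ times as many balls, then linear hashing reaches it with probability at most $K^{-(1-o(1))\log_2 t}$ as $t,K\to\infty$, and this is optimal. Equivalently, the worst-case tail is the fully random tail raised to the power $(1+o(1))(\log_2 t)/t$. We derive the following consequences.
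\begin{itemize}
\item \textbf{Max load.} For $m=n$ and $R>1$, the worst-case probability of a load of $R\log n/\log\log n$ is $2^{-(1-1/R+o(1))(\log_2\log_2 n)^2}$. Previous upper bounds were inverse polylogarithmic. The probability drops to $n^{-\Omega(1)}$ unless $n^{1-o(1)}$ balls lie in one affine subspace of size at most $n$.
\item \textbf{Concentration.} In the dense regime, all loads are $m/n\pm O(\sqrt{(m/n)(\log n+1/\delta)})$ with probability $1-\delta$. This is optimal, and closes the logarithmic gap in recent bounds of Kumar and of Lund.
\item \textbf{Multiple choices.} With a constant number $d$ of linear maps, the worst-case max load of greedy allocation is $\Theta((\log n/\log\log n)^{1/d})$. Thus linear hashing loses the exponential gain from a second choice.
\item \textbf{Derandomization.} An explicit family of linear maps with $\widetilde O(\log^{3/2}n)$ random bits, in place of $\Theta(\log^2 n)$, has expected max load within $3/2+o(1)$ of a fully random map.
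\end{itemize}
Earlier proofs track a potential along one random basis of the kernel. We choose the basis after seeing the kernel, and show that a good choice almost always exists.
\end{abstract}

\section{Introduction}

How often does a random linear map fail? Fix a set $S\subseteq\F_2^u$ of $m$ balls, and hash it into $n=2^\ell$ bins with a uniformly random linear map $h:\F_2^u\to\F_2^\ell$. Write $L_y=|S\cap h^{-1}(y)|$ for the load of bin $y$, $M=\max_yL_y$ for the max load, and $\mu=m/n$ for the mean load. We use $\log$ for the natural logarithm and $\lg$ for the binary one.

The \emph{expected} loads are now well understood. For $m=n$, Jaber, Kumar, and Zuckerman \cite{jkz} proved $\E M=O(\log n/\log\log n)$, answering a question of Alon, Dietzfelbinger, Miltersen, Petrank, and Tardos \cite{admpt}. Bshouty \cite{bsh} obtained the optimal leading constant, and Kumar and Mon \cite{km} treated other fields. Kumar \cite{kum} then isolated the inequality
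\begin{equation}\label{eq:kumar}
\E_h\Big[\log \E_y\, e^{\lambda L_y}\Big]\le \mu(e^\lambda-1),
\end{equation}
whose right side is the cumulant generating function of a Poisson variable with mean $\mu$. It shows that the Poisson Chernoff bound correctly limits the expectation of every order statistic of the loads.

The classical Poisson approximation theorem \cite[Section 5.4]{mu} is more useful than this, because it controls the \emph{probabilities} of tail events. The starting point of \cite{kum} is the question of whether linear hashing has such a theorem. The literal analog fails when $S$ is a subspace, and the known substitutes are weak. For example, Markov's inequality applied to \eqref{eq:kumar} says that the loads look worse than a Poisson distribution of mean $K\mu$ with probability at most $1/K$.

\subsection{A Poisson Approximation Theorem}

We show that for loads of size $t$, the bound $1/K$ can be raised to the power $\lg t$. Let $\rho_t$ be the fraction of bins with load at least $t$, and let
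\[D(t,\nu)=t\log(t/\nu)-t+\nu .\]
For $t\ge\nu$, the quantity $e^{-D(t,\nu)}$ is the Chernoff bound on the probability that a Poisson variable of mean $\nu$ is at least $t$.

\begin{theorem}[Poisson approximation for linear hashing]\label{thm:main}
For every $\eps\in(0,1)$ there is $t_0(\eps)$ such that the following holds. Let $\ell\ge1$ and let $S\subseteq\F_2^u$ be an arbitrary nonempty set. For all reals $K\ge1$ and $t\ge\max\{t_0(\eps),K\mu\}$,
\[\Pr_h\left[\rho_t\ge e^{-D(t,K\mu)}\right]\le t^{\eps}\,K^{-(1-\eps)\lg t}.\]
\end{theorem}

No relation between $u$, $m$, and $n$ is assumed. The bound tends to zero with $t$ for every fixed $K>1$, so the threshold is the Poisson one. A union bound over $t$ controls all heavy loads at once (Corollary~\ref{cor:all}).

\subsection{Results}

\subsubsection{The Tail of the Max Load}

Let $p(m,n,t)$ be the supremum of $\Pr[M\ge t]$ over all $u$ and all sets of $m$ balls. Define $K=K(m,n,t)$ by
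\begin{equation}\label{eq:K}
D(t,K\mu)=\log n,\qquad K\mu<t.
\end{equation}
In words, $t$ is the max load that the Chernoff bound predicts for $Km$ balls.

\begin{theorem}\label{thm:tail}
Let $t\le m/8$ be an integer. As $t$ and $K$ tend to infinity,
\[p(m,n,t)=K^{-(1+o(1))\lg t}.\]
In particular, for every fixed $R>1$,
\[p\left(n,n,\frac{R\log n}{\log\log n}\right)=2^{-(1-1/R+o(1))(\lg\lg n)^2}.\]
\end{theorem}

For a fully random map the corresponding probability is $K^{-(1+o(1))t}$. So the whole cost of linearity is that $t$ is replaced by $\lg t$, the dimension of a subspace with $t$ points.

Table~\ref{tab} lists the earlier bounds. Tails of this shape were previously known in two settings. Alon et al.\ \cite{admpt} proved a bound $r^{-(1-o(1))\lg r}$ for loads of order $r\log n\log\log n$, which is far above the typical max load. Bshouty \cite{bsh} determined the tail of one fixed bin, which is much too heavy for a union bound over the bins.

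\beg{table}[t]
\centering
\caption{Worst-case probability that $M\ge R\log n/\log\log n$, for $m=n$ and fixed $R>1$.}\label{tab}
\vspace{2mm}
\begin{tabular}{ll}
\toprule
Fully random maps & $n^{-(R-1+o(1))}$\\
\midrule
Linear maps \cite{jkz} & $O(1/R^2)$\\
Linear maps \cite{bsh} & at most $2^{-(1-1/R+o(1))\cdot 2\lg\lg n}$\\
\textbf{Linear maps, this work} & equal to $2^{-(1-1/R+o(1))(\lg\lg n)^2}$\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Concentration Bounds}

Dhar and Dvir \cite{dd} began the study of two-sided bounds that hold for all bins simultaneously. The best known deviation at failure probability $\delta$ is $O(\sqrt{\mu(\log n)/\delta})$, due independently to Kumar \cite{kum} and Lund \cite{lund}. We turn the product of $\log n$ and $1/\delta$ into a sum.

\begin{theorem}\label{thm:conc}
There is an absolute constant $C$ such that for every $\delta\in(0,1)$ and every $S$ with $\mu\ge C^2(\log n+1/\delta)$,
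\[\Pr_h\left[\max_y|L_y-\mu|\ge C\sqrt{\mu(\log n+1/\delta)}\right]\le\delta .\]
\end{theorem}

Both terms are necessary. The first is forced by linearly independent $S$, and the second by \cite[Theorem 11]{kum}.

\subsubsection{Subspaces Are the Only Obstruction}

Linearly independent sets have fully random tails, and subspaces do not. The sets in between can be measured by their additive energy $E(S)$, the number of quadruples in $S^4$ that sum to zero.

\begin{theorem}\label{thm:energy}
For every $R>1$ there is $c>0$ such that, for all large $n$ and every $S$ of size $n$,
\[\Pr_h\left[M\ge\frac{R\log n}{\log\log n}\right]\le\left(\frac{E(S)}{n^3}\right)^{c}.\]
\end{theorem}

The Balog--Szemer\'edi--Gowers theorem \cite{tv} and the polynomial Freiman--Ruzsa theorem \cite{ggmt} together state that if $E(S)\ge\delta n^3$, then some affine subspace of size at most $n$ contains $(\delta/2)^{O(1)}n$ points of $S$. Hence a set on which linear hashing fails with probability $q$ has a $(q/2)^{O_R(1)}$ fraction of its points in one such subspace.

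There is also a simple repair. Encoding each key $x\in\F_{2^u}$ as $(x,x^3)$ leaves a set of energy at most $3n^2$. After this encoding, linear hashing fails with probability $n^{-\Omega(1)}$ on every input.

\subsubsection{Multiple Choices}

Suppose that there are $d$ tables of $n$ bins each, and that ball $x$ may use bin $h_i(x)$ of table $i$. The greedy rule inserts each ball into the least loaded of its $d$ bins. For fully random maps and $d\ge2$, the max load is $O(\log\log n)$ \cite{abku}. Simple tabulation with a constant number of characters achieves this as well \cite{dkrt}. Linear maps do not.

\begin{theorem}\label{thm:choice}
Fix $d\ge1$, and let $H=(\log n/\log\log n)^{1/d}$.
\begin{enumerate}
\item For every set of $n$ balls and independent uniformly random linear maps $h_1,\dots,h_d$, with probability $1-2^{-\Omega_d((\log\log n)^2)}$ the greedy rule has max load $O_d(H)$ under every insertion order.
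\item There is a set of $n$ balls on which every choice of $d$ linear maps and every allocation rule have max load $\Omega_d(H)$.
\end{enumerate}
\end{theorem}

\subsubsection{Fewer Random Bits}

A random matrix costs $\Theta(\ell^2)$ random bits even when $u=O(\ell)$. To our knowledge, no explicit family of \emph{linear} maps with $O(\ell^{2-\Omega(1)})$ bits was known to have even polylogarithmic max load. Let $T=T(m,n)>\mu$ solve $D(T,\mu)=\log n$. Kumar \cite{kum} showed that a random matrix has $\E M\le T$. He also showed that for $m=n$, the value $T$ exceeds the fully random expectation by at most $3/2+o(1)$.

\begin{theorem}\label{thm:seed}
For $n\le m\le n2^{\sqrt\ell}$, there is an explicit distribution on linear maps $\F_2^u\to\F_2^\ell$ with $\E M\le T+o(1)$ for every set of $m$ balls. A map is sampled with $O(\ell^{3/2}\sqrt{\log\ell}+\log u)$ random bits and evaluated with $\widetilde O(u+\ell^{3/2})$ bit operations.
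\end{theorem}

Nonlinear families achieve max load $O(\log n/\log\log n)$ with only $O(\ell\log\ell)$ bits on polynomial universes \cite{crsw}. We do not match that with linear maps, and we do not resolve whether an explicit family with $O(\ell)$ bits exists.

\subsection{Proof Technique}

The arguments in \cite{ghsz,lw,jkz,bsh,kum} build the kernel $V$ of $h$ by adding random vectors one after another. Each new vector merges the current bins in pairs. Call a step \emph{bad} if the resulting collisions contribute more than $K$ times their mean to the exponential potential. A step is bad with probability at most $1/K$. If no step is bad, the final potential is at most that of a Poisson variable with mean $K\mu$. A single bad step can spoil this argument, which is why it gives only polynomial tails.

The loads, however, depend only on $V$, and not on the order in which $V$ was built. It is enough that \emph{some} order has no bad step. When $j$ dimensions of $V$ remain, there are $2^j-1$ candidates for the next step, and they are all bad with probability $O(K^{-j})$. The $t$ balls of a heavy bin do most of their merging when $j$ is close to $\lg t$, so at all other times we can afford a much looser definition of a bad step. This accounts for the probability $K^{-\lg t}$.

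The difficulty is that choosing a step after looking at $V$ biases the rest of $V$. We avoid this with a backward induction (Lemma~\ref{lem:flag}). It loses a factor $O(\log t)$ per step, and only $O(\log\log t)$ of these losses reach the final bound.

The closest earlier idea we know is in \cite{admpt}, where $h$ is refactored at random after a heavy bin has been found. That device was developed for two-sided bounds in \cite{dd,lund}. We combine it with Theorem~\ref{thm:main} to prove Theorems~\ref{thm:conc} and~\ref{thm:energy}.

\section{Preliminaries}

Since $t\log(t/\nu)-t\le D(t,\nu)\le t\log(t/\nu)$ for $0<\nu\le t$, the number $K$ defined by \eqref{eq:K} satisfies
\begin{equation}\label{eq:Kbounds}
\frac{t\,n^{-1/t}}{e\mu}\le K\le\frac{t\,n^{-1/t}}{\mu}.
\end{equation}

\paragraph{Surjectivity.} Padding the balls with zeros does not change the distribution of the loads, and $h$ is surjective with probability at least $1-2^{\ell-u}$. So to bound the probability of an event about the loads, it suffices to treat a random \emph{surjective} $h$ for all large $u$, and then let $u\to\infty$. This is the limit argument of \cite[Lemma 1]{kum}. In that model, the bins are the cosets of a uniformly random subspace $V$ of codimension $\ell$.

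\paragraph{Levels and flags.} A subspace $W\subseteq\F_2^u$ has \emph{level} $j$ if its codimension is $\ell+j$. Thus $V$ has level $0$, and $\{0\}$ has level $b=u-\ell$. A \emph{step} from $W$ is a nonzero vector $v\in\F_2^u/W$, and it leads to the subspace $W+\langle v\rangle$ of level $j-1$. A \emph{flag} of $V$ is a chain of steps $\{0\}=W_b\subset\dots\subset W_0=V$.

\section{The Potential Tail Bound}

All of our upper bounds come from the following tail version of \eqref{eq:kumar}.

\begin{theorem}\label{thm:potential}
There is an absolute constant $k_0$ such that the following holds. Let $k\ge k_0$ be an integer, and let $K\ge1$ and $\lambda>0$ satisfy $K\mu(e^\lambda-1)\le2^k$. Then
\[\Pr_h\left[\log\E_y\,e^{\lambda L_y}>K\mu(e^\lambda-1)+\frac{5\cdot2^k}{k}\log(kK)\right]\le2^{6\lg^2k}\,K^{-k}.\]
\end{theorem}

\subsection{Finding a Good Flag}

We first bound the chance that a random subspace has many vectors in a sparse set.

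\begin{lemma}\label{lem:sample}
Let $X$ be an $\F_2$-space of dimension greater than $j$, and let $B$ consist of at most a $\beta$ fraction of its nonzero vectors. Let $f$ be the fraction of the nonzero vectors of a uniformly random $j$-dimensional subspace $U\subseteq X$ that lie in $B$.
\begin{enumerate}
\item $\Pr[f\ge1-\frac1{4j}]\le4\beta^j$.
\item If $0<\eta<1$ and $r\ge1$ is an integer with $2^r\le\eta2^j$, then $\Pr[f\ge\eta]\le2(2\beta/\eta)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le j$, draw $r$ vectors from $U$, each uniformly from outside the span of the previous ones. The resulting tuple is a uniformly random linearly independent tuple in $X$. So it lies in $B^r$ with probability at most
\[\prod_{i=0}^{r-1}\frac{\beta|X|}{|X|-2^i}\le\frac{\beta^r}{1-2^r/|X|}\le2\beta^r .\]
We now bound the same probability from below, given $U$.

For the first claim take $r=j$. Each draw has at least $2^{j-1}$ options. If $f\ge1-\frac1{4j}$, at most $2^j/(4j)$ of them are outside $B$. By a union bound, all $j$ draws are in $B$ with probability at least $1/2$.

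For the second claim, suppose $f\ge\eta$. At each draw, at least $\eta(2^j-1)-(2^{r-1}-1)\ge\eta2^{j-1}$ options are in $B$. So all $r$ draws are in $B$ with probability at least $(\eta/2)^r$.
\end{proof}

Now suppose that for every subspace $W$, some of the steps from $W$ have been declared bad, without reference to $V$. A chain of steps is \emph{good} if none of its steps is bad.

\begin{lemma}\label{lem:flag}
Let $\eta_j\in(0,1)$ and $\tau_j\ge0$ for $1\le j\le b$. Suppose that for every $W$ of level $j$, and a uniformly random $V\supseteq W$ of level $0$,
\[\Pr[\text{at least an $\eta_j$ fraction of the nonzero vectors of $V/W$ are bad}]\le\tau_j .\]
Then a uniformly random $V$ of level $0$ has no good flag with probability at most
\[\sum_{j=1}^b\tau_j\prod_{i=j+1}^b\frac1{1-\eta_i}.\]
\end{lemma}

\begin{proof}
Let $q(W)$ be the probability that there is no good chain from $W$ to a uniformly random $V\supseteq W$ of level $0$. Let $q_j$ be the maximum of $q(W)$ over level $j$. Then $q_0=0$.

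Fix $W$ of level $j\ge1$. Sample $V\supseteq W$, and then take a uniformly random step in $V/W$, leading to $W'$. Given $W'$, the space $V$ is uniform among the level-$0$ subspaces containing $W'$. So with probability at most $q_{j-1}$ there is no good chain from $W'$ to $V$.

On the other hand, with probability at least $q(W)-\tau_j$, there is no good chain from $W$ to $V$ and less than an $\eta_j$ fraction of the steps in $V/W$ are bad. In that case the step to $W'$ is good with probability at least $1-\eta_j$, and then there can be no good chain from $W'$ to $V$. Hence $(1-\eta_j)(q(W)-\tau_j)\le q_{j-1}$, which gives
\[q_j\le\tau_j+\frac{q_{j-1}}{1-\eta_j}.\]
Unrolling this recurrence bounds $q_b$ as claimed.
\end{proof}

\subsection{Following the Flag}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Let $J=k+\lceil5\lg k\rceil$. We may assume that $h$ is surjective with kernel $V$, and that $b>J$. For a subspace $W$, define
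\[f_W(z)=e^{\lambda|S\cap(z+W)|}-1,\qquad g(W)=\E_zf_W(z),\qquad\Psi_W(v)=\E_z[f_W(z)f_W(z+v)],\]
where $z$ is uniform in $\F_2^u$. All three are nonnegative. For $v\notin W$ we have $1+f_{W+\langle v\rangle}(z)=(1+f_W(z))(1+f_W(z+v))$, and therefore
\begin{equation}\label{eq:step}
g(W+\langle v\rangle)=2g(W)+\Psi_W(v).
\end{equation}
As in \cite{jkz,kum}, the average of $\Psi_W$ over $\F_2^u/W$ is $g(W)^2$, while $\Psi_W(0)\ge g(W)^2$. So its average over the steps from $W$ is at most $g(W)^2$.

Declare a step $v$ from a subspace $W$ of level $j$ to be bad if $\Psi_W(v)>K_j\,g(W)^2$, where
\[K_j=\begin{cases}K\cdot(8JK)^{(k-j)/j}&1\le j\le k,\\ K&k<j\le J,\\4j^2K&j>J.\end{cases}\]
By Markov's inequality, at most a $1/K_j$ fraction of the steps from $W$ are bad.

\medskip\noindent\emph{A good flag exists.}
For $j\le J$, the first part of Lemma~\ref{lem:sample} lets us take $\eta_j=1-\frac1{4j}$ and $\tau_j=4K_j^{-j}$. For $j>J$, take $\eta_j=1/j^2$ and $r_j=j-\lceil2\lg j\rceil$. Since $k$ is large, we have $r_j\ge k$ and $\sum_{j>J}2^{-r_j}\le1$. The second part of Lemma~\ref{lem:sample} lets us take
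\[\tau_j=2(2K)^{-r_j}\le2K^{-k}2^{-r_j}.\]

We apply Lemma~\ref{lem:flag}. As $\prod_{i>J}(1-i^{-2})^{-1}\le2$, the terms with $j>J$ sum to at most $4K^{-k}$. For $j\le k$ we have $K_j^j=K^k(8J)^{k-j}$, and for $k<j\le J$ we have $K_j^j\ge K^k$. Hence the term with index $j\le J$ is at most
\[4K_j^{-j}\cdot2(4J)^{J-j}\le8(4J)^{J-k}K^{-k}\,2^{-|j-k|}.\]
So $V$ has a good flag except with probability $28(4J)^{J-k}K^{-k}\le2^{6\lg^2k}K^{-k}$.

\medskip\noindent\emph{A good flag bounds the potential.}
Let $(W_j)$ be a good flag of $V$. Put $a_j=Kg(W_j)$ and $P=K\mu(e^\lambda-1)\le2^k$. Then $a_b=P/2^b$, and \eqref{eq:step} gives
\begin{equation}\label{eq:rec}
a_{j-1}\le2a_j+\frac{K_j}Ka_j^2 .
\end{equation}
Let $s_j=\sum_{i>j}4i^22^{k-i}$, and note that $s_J=O(k^{-3})\le\frac1{2k}$. We claim that $2^ja_j\le Pe^{s_j}$ for $J\le j\le b$. This holds for $j=b$. If it holds for some $j>J$, then $a_j\le2^{k+1-j}$, and \eqref{eq:rec} yields
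\[2^{j-1}a_{j-1}\le2^ja_j(1+2j^2a_j)\le Pe^{s_j}e^{4j^22^{k-j}}=Pe^{s_{j-1}}.\]
This proves the claim. In particular, $2^Ja_J\le P+2^k/k$.

For $j\le J$, the recurrence \eqref{eq:rec} and $K_j\ge K$ give $1+a_{j-1}\le(K_j/K)(1+a_j)^2$. Taking logarithms and iterating,
\[\log(1+a_0)\le2^Ja_J+\log(8JK)\sum_{j=1}^{k-1}2^{j-1}\frac{k-j}j .\]
Since $j(k-j+1)\ge k$, the sum is at most $\frac{2^{k-1}}k\sum_{i\ge1}i(i+1)2^{-i}=\frac{4\cdot2^k}k$. Finally, $\E_ye^{\lambda L_y}=1+g(V)\le1+a_0$. Therefore
\[\log\E_ye^{\lambda L_y}\le P+\frac{2^k}k\big(1+4\log(8JK)\big)\le P+\frac{5\cdot2^k}k\log(kK).\qedhere\]
\end{proof}

\section{From the Potential to the Loads}

\subsection{Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K'=2^{-\eps/2}K^{1-\eps}$. If $K'<1$ the claimed bound exceeds $1$, so assume $K'\ge1$. Put $\nu=K\mu$ and $\nu'=K'\mu$, so that $\nu'<\nu\le t$. Apply Theorem~\ref{thm:potential} with $K'$, $k=\lceil\lg t\rceil$, and $e^\lambda=t/\nu'$. Its hypothesis holds because $\nu'(e^\lambda-1)=t-\nu'\le2^k$. For large $t$, its failure probability is at most
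\[2^{6\lg^2k}\,t^{\eps/2}K^{-(1-\eps)\lg t}\le t^\eps K^{-(1-\eps)\lg t}.\]
Outside the failure event, the inequality $\rho_te^{\lambda t}\le\E_ye^{\lambda L_y}$ gives
\[\log\rho_t\le-D(t,\nu')+\frac{10t}k\log(kK).\]
Let $z=\log(\nu/\nu')=\eps\log K+\frac\eps2\log2$. Since $\nu\le t$,
\[D(t,\nu')-D(t,\nu)=tz-\nu(1-e^{-z})\ge t(z-1+e^{-z})\ge c_\eps\,t\,(1+\log K)\]
for some $c_\eps>0$ depending only on $\eps$. This exceeds $\frac{10t}k\log(kK)$ once $t$ is large in terms of $\eps$. Thus $\log\rho_t<-D(t,\nu)$.
\end{proof}

We record two convenient forms. Let $t_*=\max\{16,t_0(1/2)\}$.

\begin{corollary}\label{cor:max}
If $|S|\le\mu n$ and $t\ge t_*$, then $\Pr[M\ge t]\le\left(2e\mu n^{1/t}/t\right)^{(\lg t)/2}$.
\end{corollary}

\begin{proof}
We may assume that $|S|=\mu n>0$ and that the bound is less than $1$. Define $K$ by \eqref{eq:K}, so that $K>2$ by \eqref{eq:Kbounds}. If $M\ge t$, then $\rho_t\ge1/n=e^{-D(t,K\mu)}$. Theorem~\ref{thm:main} with $\eps=1/2$ bounds the probability of this by $(2/K)^{(\lg t)/2}$. Now apply \eqref{eq:Kbounds}.
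\end{proof}

\begin{corollary}\label{cor:all}
Let $a\ge t_*$ be an integer and let $K\ge32$. With probability at least $1-2a^{(3-\lg K)/2}$, we have $\rho_t<e^{-D(t,K\mu)}$ simultaneously for all integers $t\ge\max\{a,K\mu\}$.
\end{corollary}

\begin{proof}
With $\eps=1/2$, the bound in Theorem~\ref{thm:main} is $t^{-\gamma}$, where $\gamma=(\lg K-1)/2\ge2$. We have $\sum_{t\ge a}t^{-\gamma}\le2a^{1-\gamma}$.
\end{proof}

\subsection{A Matching Lower Bound}

The worst inputs are random subsets of a subspace. They are hashed badly whenever $h$ loses rank on that subspace.

\begin{proposition}\label{prop:lower}
Let $2\le t\le m/8$ be an integer, and suppose that the $K$ of \eqref{eq:K} is at least $1$. Then
\[p(m,n,t)\ge\tfrac1{32}(44K)^{-\lceil\lg t\rceil\,t/(t-1)}.\]
\end{proposition}

\begin{proof}
Let $\kappa=\lceil\lg t\rceil$, $m'=m/8$, $q=(t/m')^{1/(t-1)}\le1$, and $d=\lceil\lg(m'/q)\rceil\ge\kappa$. Let $S$ contain each point of $\F_2^d$ independently with probability $q$. Then $\E|S|<m/4$, so $|S|>m$ with probability at most $1/4$.

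Fix a linear map on $\F_2^d$ whose kernel contains a $\kappa$-dimensional subspace. Mark $t$ points in each of the $2^{d-\kappa}$ cosets of that subspace. Since $2^{d-\kappa}q^t\ge t/2^\kappa>1/2$, the set $S$ contains all marked points of some coset with probability at least $1-e^{-1/2}>3/8$. So $|S|\le m$ and $M\ge t$ hold together with probability at least $1/8$.

It remains to bound the probability that a random $\ell\times d$ matrix has rank at most $d-\kappa$. If $d-\kappa\ge\ell$, this is certain. Otherwise, the first $d-\kappa$ columns are independent with probability at least $1/4$, and the other columns then lie in their span with probability $2^{-\kappa(\ell-d+\kappa)}$. By \eqref{eq:Kbounds},
\[2^{\ell-d+\kappa}\le\frac{2tnq}{m'}=2\left(\frac{8t\,n^{-1/t}}\mu\right)^{t/(t-1)}\le(44K)^{t/(t-1)}.\]
By averaging, some fixed set of at most $m$ balls attains the claimed probability. Adding balls to it, in a larger space if necessary, cannot decrease $M$.
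\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The event $M\ge t$ is the event $\rho_t\ge1/n=e^{-D(t,K\mu)}$. So the first claim follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}. For the second, take $\mu=1$ and $t=\lceil R\log n/\log\log n\rceil$. Then $K=(\log n)^{1-1/R+o(1)}$ by \eqref{eq:Kbounds}, and $\lg t=(1+o(1))\lg\lg n$.
\end{proof}

\section{Applications}

\subsection{Splitting the Bins}

The next two applications use the random refactoring of \cite{admpt,dd,lund}. We work in the surjective model. Given $V$ and $j\ge1$, let $W$ be a uniformly random subspace of codimension $j$ in $V$. Then $W$ is a uniformly random subspace of level $j$. We call its cosets \emph{cells}, so that each bin splits into $2^j$ cells. We write $L_c=|S\cap c|$ for the load of cell $c$.

Given $V$, two distinct balls of a bin $y$ share a cell with probability at most $2^{-j}$. Therefore
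\begin{equation}\label{eq:var}
\E\Big[\sum_{c\subseteq y}(L_c-2^{-j}L_y)^2\ \Big|\ V\Big]\le L_y .
\end{equation}

\begin{lemma}\label{lem:split}
Condition on $W$, and let $\cA$ be a fixed collection of at most a $q$ fraction of the cells. For $t\ge t_*$, the probability that some bin contains at least $t$ cells of $\cA$ is at most
\[2\left(2e\,q2^j\,n^{1/t}/t\right)^{(\lg t)/2}.\]
\end{lemma}

\begin{proof}
Given $W$, the space $V/W$ is distributed as the kernel of a random surjection $\F_2^u/W\to\F_2^\ell$. A uniformly random linear map between these spaces is surjective with probability at least $1-2^{-j}\ge1/2$. Apply Corollary~\ref{cor:max} with $\cA$ as the set of balls.
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $s=C\sqrt{\log n+1/\delta}\le\sqrt\mu$ and $A=2^{11}$. Choose $j$ with $s^2/(2A)<2^j\le s^2/A$, and put $t=2^{j-1}$. For large $C$ we have $t\ge\max\{t_*,3\log n\}$. The mean load of a cell is $\nu=\mu/2^j\ge A$. Let $\cA$ be the set of cells with $|L_c-\nu|\ge\frac12\sqrt{A\nu}$. It depends only on $W$.

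Let $Q=\sum_y(L_y-\mu)^2$. Two distinct balls collide with probability at most $1/n$, so $\E Q\le m$ and $\Pr[Q>2^jm]\le2^{-j}$. Fix any $V$ that has $Q\le2^jm$ and has a bin $y$ with $|L_y-\mu|\ge s\sqrt\mu$. We show that each of the following two events has probability at least $3/4$ over $W$.

\emph{The set $\cA$ contains at most a $1/64$ fraction of all cells.} Summing \eqref{eq:var} over the bins gives $\E\sum_c(L_c-\nu)^2\le m+2^{-j}Q\le2m$. So this sum is at most $8m$ with probability at least $3/4$. In that case $|\cA|\le32m/(A\nu)=n2^j/64$.

\emph{At least $t$ cells of $y$ are in $\cA$.} Let $\Delta=|2^{-j}L_y-\nu|$, so that $\Delta\ge s\sqrt\mu/2^j\ge\sqrt{A\nu}$. A cell $c\subseteq y$ outside $\cA$ has $|L_c-2^{-j}L_y|\ge\Delta/2$. By \eqref{eq:var}, the expected fraction of such cells in $y$ is at most $4(\nu+\Delta)/\Delta^2\le8/A$. The claim follows from Markov's inequality.

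Both events therefore hold with probability at least $1/2$ for each such $V$. On the other hand, Lemma~\ref{lem:split} shows that overall they hold together with probability at most
\[2\left(e^{4/3}/16\right)^{(\lg t)/2}\le2/t .\]
Hence the probability in the theorem is at most $2^{-j}+4/t=9\cdot2^{-j}\le18A/s^2$. This is at most $\delta$ for large $C$.
\end{proof}

\subsection{Sets of Small Additive Energy}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Write $E(S)/n^3=\delta=e^{-\sigma}$, $\Lambda=\log\log n$, and $t=R\log n/\Lambda$. Since $E(S)\ge n^2$, we have $\sigma\le\log n$. If $\sigma\le\Lambda^2$, the result follows from Theorem~\ref{thm:tail}. So assume $\sigma>\Lambda^2$.

Fix $\alpha\in(0,1/2)$ so small that
\[(1-\alpha)^2R-\alpha-\frac1{1-\alpha}\ge2\alpha ,\]
and let $B=\max\{2R,4t_*\}$. Choose $j$ so that $\theta=2^{-j}\log n$ lies in $[\sigma/B,2\sigma/B)$. Then $2^j>2t_*$, and both $\theta$ and $t/2^j=R\theta/\Lambda$ tend to infinity. Let $w=\lceil(1-\alpha)t/2^j\rceil$, and let $\cA$ be the set of cells with load at least $w$.

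We first bound the density of $\cA$. A cell in $\cA$ contains either $w$ affinely independent balls, or a minimal affinely dependent set of balls. The latter consists of $r\ge3$ affinely independent balls together with their sum. Put $\widehat S(\xi)=\sum_{x\in S}(-1)^{\xi\cdot x}$. The number of tuples in $S^r$ whose sum lies in $S$ is
\[\E_\xi\widehat S(\xi)^{r+1}\le n^{r-3}\,\E_\xi\widehat S(\xi)^4=\delta n^r .\]
Any $r$ affinely independent points all lie in a uniformly random coset of $W$ with probability at most $(n2^j)^{-r}$. So for large $n$, the expected density of $\cA$ is at most
\[\frac{2^{-jw}}{w!}+\delta\sum_{r\ge3}\frac1{r!}\le\left(\frac e{(1-\alpha)t}\right)^w+\delta\le2e^{-(1-\alpha)^2R\theta}.\]
Here we used $\log((1-\alpha)t/e)\ge(1-\alpha)\Lambda$ and $\sigma\ge R\theta$. By Markov's inequality, the density of $\cA$ is at most $q=e^{-((1-\alpha)^2R-\alpha)\theta}$ except with probability $2e^{-\alpha\theta}$.

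Now fix $V$, and suppose that a bin $y$ has load at least $t$. By \eqref{eq:var}, the expected fraction of its cells outside $\cA$ is at most $2^j/(\alpha^2t)=o(1)$. So with probability at least $1/2$, it contains at least $t'=(1-\alpha)2^j\ge t_*$ cells of $\cA$. By the choice of $\alpha$,
\[\frac{2e\,q2^j\,n^{1/t'}}{t'}=\frac{2e}{1-\alpha}\,q\,e^{\theta/(1-\alpha)}\le e^{-\alpha\theta}\]
for large $n$. Lemma~\ref{lem:split} now gives $\frac12\Pr[M\ge t]\le4e^{-\alpha\theta}$. Since $\theta\ge\sigma/B$ and $\sigma\to\infty$, we conclude that $\Pr[M\ge t]\le\delta^{\alpha/(2B)}$.
\end{proof}

\subsection{Multiple Choices}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
\emph{Upper bound.} Let $a=\lceil(4d)^{1/d}H\rceil$. Set $S_0=S$. For $1\le i\le d$, let $S_i$ consist of the balls of $S_{i-1}$ whose $h_i$-bin has at least $a$ preimages in $S_{i-1}$.

The \emph{height} of a ball is the load of its bin just after it is inserted. We claim that every ball of height greater than $ia$ lies in $S_i$. This is clear for $i=0$. For $i\ge1$, when such a ball arrives, its $h_i$-bin already holds at least $ia$ balls, and $a$ of these have height greater than $(i-1)a$. By induction, they and the new ball all lie in $S_{i-1}$, which proves the claim. So the max load is at most $da$ whenever $S_d$ is empty.

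Let $\gamma_i=|S_i|/n$. The set $S_{i-1}$ is independent of $h_i$. If it is nonempty, apply Corollary~\ref{cor:all} to it with $K=\sqrt a$. Since $e^{-D(t,\nu)}\le(e\nu/t)^t$, we get
\[\gamma_i\le\sum_{t\ge a}t\left(\frac{e\gamma_{i-1}}{\sqrt a}\right)^t\le\left(a^{-1/3}\gamma_{i-1}\right)^a\]
except with probability $a^{-\Omega(\log a)}$. After $d$ rounds, $\gamma_d\le a^{-a^d/3}$. This is less than $1/n$, because $a^d\log a\ge(4-o(1))\log n$.

\emph{Lower bound.} Now let $a=2^g$ be the largest power of two that is at most $2^{-1/d}H$. Let $S$ contain each point of $\F_2^{\ell+g}$ independently with probability $1/(2a)$. A subspace of dimension $dg$ has $n^{1-o(1)}$ cosets, and each lies inside $S$ independently with probability $(2a)^{-a^d}\ge n^{-1/2}$. There are at most $2^{dg(\ell+g)}$ such subspaces. So with probability $1-o(1)$, the set $S$ has at most $n$ points and contains a coset of every one of them. Fix such an $S$, and pad it to size $n$.

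Given any linear maps $h_1,\dots,h_d$ on $\F_2^{\ell+g}$, pick $g$-dimensional subspaces $U_i\subseteq\ker h_i$. Pick a $dg$-dimensional subspace $U$ containing all of them. The set $S$ contains a coset of $U$. These $a^d$ balls can use at most $a^{d-1}$ bins of each table, so some bin receives at least $a/d$ of them.
\end{proof}

\subsection{Derandomization}

We hash in two stages. The first uses limited independence to reach a table that is too large by a factor of about $2^{\widetilde O(\sqrt\ell)}$. The second removes the remaining dimensions with fully random vectors. Spending more randomness on the last output bits follows the spirit of \cite{crsw}.

Call a random linear map \emph{$k$-wise linearly independent} if it sends any $k$ or fewer linearly independent vectors to independent uniform values. The next lemma is a quantitative form of the transfer principle for local properties of random linear codes \cite{mrrsw,gm}.

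\begin{lemma}\label{lem:transfer}
Let $\mathcal F$ be a family of subspaces of dimension at most $k$. Suppose that the kernel of a uniformly random linear map to $\F_2^a$ contains a member of $\mathcal F$ with probability at most $1/2$. Then for $c\ge1$, the kernel of any $k$-wise linearly independent map to $\F_2^{a+k+c}$ does so with probability at most $2^{1-c}$.
\end{lemma}

\begin{proof}
Call the latter probability $q$, and assume $q>0$. Condition on that event, and let $U$ be the first member of $\mathcal F$ in the kernel. Then $\Pr[U\supseteq Y]\le2^{-(a+k+c)i}/q$ for every subspace $Y$ of dimension $i\le k$.

For an independent uniformly random linear map $G$ to $\F_2^a$, let
\[Z=\E_U\big[2^{a\dim U}\,\mathbf 1[U\subseteq\ker G]\big].\]
Then $\E Z=1$ and $\Pr[Z>0]\le1/2$, so $\E Z^2\ge2$. Let $U'$ be an independent copy of $U$. As $U$ has at most $2^{ki}$ subspaces of dimension $i$,
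\[2\le\E Z^2=\E\,2^{a\dim(U\cap U')}\le1+\frac1q\sum_{i\ge1}2^{-ci}\le1+\frac{2^{1-c}}q.\qedhere\]
\end{proof}

For the second stage we need the argument behind \eqref{eq:kumar} in a form that allows repeated balls.

\begin{lemma}\label{lem:columns}
Place $w_x$ balls at each $x=(x',x'')\in\F_2^\ell\times\F_2^r$. Hash them by $x\mapsto x'+Gx''$, where $G$ is a uniformly random $\ell\times r$ matrix. For every $\lambda>0$,
\[\E M\le\frac1\lambda\Big(\log n+\frac1n\sum_x(e^{\lambda w_x}-1)\Big).\]
\end{lemma}

\begin{proof}
Since $\lambda M\le\log n+\log\E_ye^{\lambda L_y}$, it suffices to show $\E_G\log\E_ye^{\lambda L_y}\le\frac1n\sum_x(e^{\lambda w_x}-1)$. For $r=0$ this is the inequality $\log(1+z)\le z$. For $r>0$, split the balls by their last coordinate. Then $L_y=L^0_y+L^1_{y+v}$, where $v$ is the last column of $G$, and $L^0,L^1$ depend only on the other columns. By Jensen's inequality,
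\[\E_v\log\E_ye^{\lambda L_y}\le\log\E_ye^{\lambda L^0_y}+\log\E_ye^{\lambda L_y^1}.\]
Apply induction to each term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
We may assume that $\ell$ is large. Let
\[g=2\big\lceil3\sqrt{\ell\lg\ell}\big\rceil,\qquad k=\lceil4\ell/g\rceil,\qquad\ell'=\lceil\lg m\rceil+g\le2\ell .\]
Note that $k\lg\ell\le g/4$. The hash function is the composition of three independent linear maps.
\begin{enumerate}
\item Let $s=5\ell+\lceil\lg u\rceil$. Read the key $x$ as a polynomial over $\F_{2^s}$, and output the first $5\ell$ bits of $\beta\,x(\alpha)$, for random $\alpha,\beta\in\F_{2^s}$.
\item Map $x\in\F_{2^{5\ell}}$ to the first $\ell'$ bits of $\sum_{i=0}^{k-1}c_ix^{2^i}$, for random $c_i\in\F_{2^{5\ell}}$.
\item Apply the map of Lemma~\ref{lem:columns} with $r=\ell'-\ell$.
\end{enumerate}
The bounds on randomness and time follow, using fast field arithmetic.

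Under the first map, two distinct keys collide with probability at most $2^{1-5\ell}$. So it is injective on $S$ except with probability $m^{-2}$, and this exception contributes $o(1)$ to $\E M$. Condition on an injective outcome. The second map is $k$-wise linearly independent, because the Moore matrix of $\F_2$-independent field elements has full rank. Let $(w_x)$ be its load vector. We need three facts about it.

First, a uniformly random linear map to $\ell'-g/2$ bits has mean load at most $2^{-g/2}$, and has at most $2^{2\ell}\le2^{gk/2}$ bins. By Corollary~\ref{cor:max}, its max load is at least $k$ with probability at most $1/2$. Apply Lemma~\ref{lem:transfer}, where $\mathcal F$ consists of the spans of the differences of the $k$-element sets of balls. This gives $\Pr[\max_xw_x\ge k]\le2^{1+k-g/2}$.

Second, a load greater than $2^k$ requires $k+1$ affinely independent balls to collide. This has probability at most $m^{k+1}2^{-\ell'k}\le m2^{-4\ell}\le m^{-2}$, and so contributes $o(1)$ to $\E M$.

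Third, the expected number of balls involved in a collision is at most $m2^{-g}$. So it exceeds $m2^{-g/2}$ with probability at most $2^{-g/2}$.

Now take $e^\lambda=T/\mu$. Since $\mu\ge1$, we have $D(\ell\mu,\mu)\ge\log n$, and so $e^\lambda\le\ell$. The definition of $T$ says that $\log n+\mu(e^\lambda-1)=\lambda T$. Suppose that $\max_xw_x<k$ and that at most $m2^{-g/2}$ balls collide. Using $e^{\lambda w}-1\le w\ell^k(e^\lambda-1)$ for integers $0\le w<k$, we obtain
\[\sum_x(e^{\lambda w_x}-1)\le m(e^\lambda-1)(1+2^{-g/2}\ell^k)\le m(e^\lambda-1)(1+2^{-g/4}).\]
Lemma~\ref{lem:columns} then bounds the conditional expectation of $M$ by $(1+2^{-g/4})T$.

The remaining case has probability at most $2^{2+k-g/2}$, and in it $\max_xw_x\le2^k$. Applying Lemma~\ref{lem:columns} to the support of $w$ bounds the conditional expectation of $M$ by $2^kT$. Altogether,
\[\E M\le\big(1+2^{-g/4}+2^{2+2k-g/2}\big)T+o(1)=T+o(1),\]
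because $T\le\ell2^{\sqrt\ell}$.
\end{proof}

\end{document}
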